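# Resummed Quark Evolution for the Structure Function $F_2$ beyond One-Pomeron Exchange

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the small-$x$ singularities of the smaller eigenvalue of the $\overline{\rm MS}$ singlet anomalous dimension matrix, which links the quark and gluon kernels that drive $F_2$. We show that one-Pomeron exchange produces none, at any logarithmic order. The first singularities arise three orders below the leading logarithms, from two-Pomeron exchange. We resum them to all orders in $\alpha_S$, in closed form at large $N_c$, and find a leading-twist branch point at twice the BFKL value.

## 1. Introduction

The HERA measurements of deep inelastic scattering reach values of $x$ at which $\alpha_S\ln(1/x)$ is of order one. The scaling violation of $F_2$ in this region is governed by the singlet equations

$$
\frac{d}{d\ln\mu^2}\begin{pmatrix}f_S\\ f_g\end{pmatrix}=\hat\gamma\begin{pmatrix}f_S\\ f_g\end{pmatrix},\qquad
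\hat\gamma=\begin{pmatrix}\gamma_{SS}&\gamma_{Sg}\\ \gamma_{gS}&\gamma_{gg}\end{pmatrix},\qquad
\gamma_{ab}=\int_0^1dx\,x^\omega P_{ab}(x). \tag{1}
$$

Let $a=\alpha_SN_c/\pi$. We say that $a^n\omega^m$ has *degree* $n+m$, so that the N$^k$L($x$) series consists of the terms of degree $k$.

Hautmann, reporting work with Ellis and Webber [1], included in (1) the BFKL anomalous dimension $\gamma_L$ [2] and the NL($x$) quark entries [3]. The quark entries had the larger effect on $F_2$, and they left the rightmost singularity at $\omega_L=4a\ln2$. They obey the colour-charge relation

$$
\gamma_{SS}=r\left(\gamma_{Sg}-\frac{\alpha_SN_f}{3\pi}\right),\qquad r=C_F/C_A. \tag{2}
$$

Equivalently, one eigenvalue of $\hat\gamma$, called $\gamma_-$, has no poles at $\omega=0$ to this accuracy.

Since then the next-to-leading BFKL kernel has been computed [4], stable resummations have been constructed [5,6], and the splitting functions have been obtained at three [7] and four loops [8,9]. The resummation of Ref. [6] still builds the matrix from (2) and the regularity of $\gamma_-$. This regularity is sometimes quoted as an all-order fact [10]. However, its derivation [3] stops at degree one, and (2) itself fails at degree two.

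In this paper we obtain the following results. The label "sing" denotes the negative powers of $\omega$ at each order in $\alpha_S$.

**(i)** In the planar limit, $N_c\to\infty$ at fixed $a$ and $N_f/N_c$, $\gamma_-^{\rm sing}$ vanishes to all logarithmic orders. At finite $N_c$ it vanishes through degree two.

**(ii)** At degree three it does not vanish. It is given for any $N_c$ by Eqs. (17) and (18) below. Up to relative corrections of order $1/N_c^2$,

$$
\gamma_-^{\rm sing}=-\frac{N_fN_c\,\alpha_S^4}{12\pi^3}\sum_{n\in2\mathbb Z}\int_{-\infty}^{\infty}d\nu\,
\frac{\nu^2+n^2/4}{\lambda_{n\nu}^2}\;\frac1{\omega-2a\chi_{n\nu}}, \tag{3}
$$

where

$$
\lambda_{n\nu}=\Big[\nu^2+\tfrac{(n-1)^2}4\Big]\Big[\nu^2+\tfrac{(n+1)^2}4\Big],\qquad
\chi_{n\nu}=2\psi(1)-2\,{\rm Re}\,\psi\Big(\tfrac{1+|n|}2+i\nu\Big).
$$

**(iii)** With full colour dependence, the degree-three series through six loops is

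$$
\gamma_-^{\rm sing}=-\frac{N_f\alpha_S^4}{4\pi^2\omega}\,\frac{N_c^2-1}{N_c^3}
\left[(N_c^2+1)\,\zeta_3+5(2N_c^2+17)\,\zeta_5\,\frac{a^2}{\omega^2}+O\!\left(\frac{a^3}{\omega^3}\right)\right]. \tag{4}
$$

The regular part of $\gamma_-$ through degree $k$ requires only a $k$-loop calculation. These results therefore turn the characteristic equation

$$
\gamma_{SS}=\gamma_-+\frac{\gamma_{Sg}\gamma_{gS}}{\gamma_{gg}-\gamma_-} \tag{5}
$$

into an extension of (2). It fixes $\gamma_{SS}$ from the other entries through N$^3$L($x$), and at every logarithmic order in the planar limit.

Several ideas used here come from earlier work. A matrix kernel combining BFKL and DGLAP evolution was proposed by Ciafaloni et al. [5]. Regular characteristic equations for intersecting Regge trajectories appear in Refs. [11]. The use of critical QCD follows Refs. [12]. The Pomeron loop has been studied in Refs. [13]. What is new is its connection with $\gamma_-$ and the evaluation of that contribution.

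## 2. Scaling violation to all logarithmic orders

The $\overline{\rm MS}$ matrix $\hat\gamma$ does not depend on the dimension $d=4-2\epsilon$. We may therefore choose $\epsilon=\epsilon_*(a)=O(a)$ so that the $\beta$ function vanishes [12]. The theory is then scale invariant, while $\hat\gamma$ is that of four-dimensional QCD, including its $\beta$-function terms.

Consider $F_2$ for a longitudinal photon target of virtuality $P^2$, with equal charges for all flavours. The pointlike twist-two photon operators vanish on this target. Define

$$
A(\gamma,\omega)=\int_0^\infty\frac{dQ^2}{Q^2}\left(\frac{P^2}{Q^2}\right)^{\gamma}\int_0^1dx\,x^{\omega-1}F_2(x,Q^2/P^2).
$$

All statements below concern power series in $a$. We take as input collinear factorization and high-energy factorization, in the forms stated next. As usual, the two expansions are taken to hold jointly, so that near the origin each coefficient of $A$ is meromorphic, with poles only on $\gamma=0$ and $\omega=0$. A series is called *$\gamma$-regular* or *$\omega$-regular* if its coefficients have no pole on the corresponding line.

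**Collinear factorization** states that

$$
A=C(\omega)\,(\gamma-\hat\gamma)^{-1}f(\omega)+(\gamma\text{-regular}). \tag{6}
$$

Here $C=(1,0)+O(a)$ and $f=(f_0,0)^T+O(a)$. The function $f_0$ is the moment of the Born quark density, which is proportional to $x(1-x)$. Hence $A=u/\gamma+O(a)$, with $u(\gamma,\omega)$ holomorphic and $u(0,0)\ne0$.

**High-energy factorization** [14,15] states that the poles in $\omega$ are those of $\langle\Phi,(\omega-H)^{-1}\Phi'\rangle$. The impact factors $\Phi,\Phi'$ are colour-singlet functionals of Wilson lines $\Omega=e^{igW}$, even in the Reggeon field $W$. The bilinear form is the correlator of oppositely moving Wilson lines, and the rapidity Hamiltonian $H$ is symmetric with respect to it. We use the following properties [14,15].

- The pairing of $W^k$ with $W^l$ is $O(g^{|k-l|})$, and the corresponding element of $H$ is $O(g^{2+|k-l|})$.
- At lowest order the pairing is Wick contraction, and $H$ acts on $W^4$ as the BKP Hamiltonian $H_4$ [16].
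- At lowest order both photons couple through the dipole $\mathcal N(x,y)=1-{\rm Re\,tr}\,\Omega_x\Omega_y^\dagger/N_c$.
- In the planar limit only terms linear in $\mathcal N$ contribute, to all orders in $a$.

Transverse positions are written as complex numbers, with $|xy|=|x-y|$. Through order $W^4$ the one-loop evolution of the dipole is $H\mathcal N=a(K\mathcal N-M)$, where

$$
\begin{pmatrix}K\mathcal N\\ M\end{pmatrix}(x,y)=\int\frac{d^2z}{2\pi}\frac{|xy|^2}{|xz|^2|zy|^2}
\begin{pmatrix}\mathcal N(x,z)+\mathcal N(z,y)-\mathcal N(x,y)\\ \mathcal N(x,z)\,\mathcal N(z,y)\end{pmatrix}. \tag{7}
$$

In the forward, azimuthally symmetric sector with given $\gamma$ there is just one singlet operator quadratic in $W$. We represent it by $\mathcal N$. All other operators can be chosen to start at order $g^4W^4$ or higher. Subtracting $O(a^2)\,\mathcal N$ makes them orthogonal to $\mathcal N$, and their mutual pairings are $O(a^4)$.

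Eliminating these operators from the resolvent gives

$$
A=A_P+\frac{\rho\,\Sigma}{(\omega-h)^2}+(\text{degree}\ge4),\qquad A_P=R+\frac{\rho(\gamma)}{\omega-h(\gamma)}. \tag{8}
$$

Here $R$ is $\omega$-regular, $\rho=O(a^2)$, and $h=a\chi(\gamma)+O(a^2)$ with $\chi=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. Degrees are counted at fixed $\gamma$. The Pomeron self-energy

$$
\Sigma(\gamma,\omega)=a^2\,\frac{\langle M,(\omega-H_4)^{-1}M\rangle_\gamma}{\langle\mathcal N,\mathcal N\rangle_\gamma} \tag{9}
$$

is evaluated with the lowest-order pairing and has degree three. The non-dipole part of either impact factor carries an extra power of $a$, so it contributes only at degree four or higher.

The difference $A-A_P$ is $O(a^6)$ and vanishes in the planar limit. Signature factors are regular in $\omega$, and a change of energy scale shifts $\gamma$ by a multiple of $\omega$. On re-expansion, both preserve the form (8).

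We now combine (6) and (8) by inverting $A$ twice.

*First inversion.* Let $\Delta=\det(\gamma-\hat\gamma)$. By (6), $\Delta A=\gamma u+O(a)$ is $\gamma$-regular. Solving iteratively for its zero gives $\Delta A=(\gamma-\gamma_0)e$, where $\gamma_0(\omega)=O(a)$ and $e=u+O(a)$ is $\gamma$-regular. With $\tilde h=h-\rho/R$, we then have

$$
\frac1A=\frac{\Delta}{(\gamma-\gamma_0)\,e},\qquad
\frac1{A_P}=\frac{\omega-h}{R\,(\omega-\tilde h)}. \tag{10}
$$

The residues at $\gamma_0$ and $\tilde h$ are proportional to $\Delta(\gamma_0)$ and $\rho$, and both of these are $O(a^2)$. The first two orders of $1/A$,

$$
U=\gamma/u+aU_1,
$$

are therefore regular in both variables.

*Second inversion.* Put $B=(U-1/A)/a^2$, and define $B_P$ in the same way from $A_P$. By (10), $b=(\gamma-\gamma_0)B$ is $\gamma$-regular and $b'=(\omega-\tilde h)B_P$ is $\omega$-regular. The common lowest coefficient of $B$ and $B_P$ thus has at most simple poles:

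$$
B_0=\frac{c(\gamma,\omega)}{\gamma\omega},\qquad c\ \text{holomorphic}.
$$

To find $c(0,0)$, write $A=\sum a^nA_n$. Then $B_0=A_2/A_0^2-A_1^2/A_0^3$, and only $A_2$ has a pole in $\omega$. By (6), the $\gamma^{-3}$ term of $a^2A_2$ is $f_0(\gamma_{SS}^2+\gamma_{Sg}\gamma_{gS})$ with one-loop entries. As $\omega\to0$ these behave as $\gamma_{Sg}\to aN_f/(3N_c)$ and $\gamma_{gS}\to ar/\omega$. Hence

$$
(uc)(0,0)=\frac{N_fC_F}{3N_c^2}\neq0. \tag{11}
$$

It follows that $b=c/\omega+O(a)$ has a $\gamma$-regular inverse, and that $b'=c/\gamma+O(a)$ has an $\omega$-regular inverse. Thus

$$
V\equiv\frac1B=\frac{\gamma-\gamma_0}{b}\ \ \text{is $\gamma$-regular},\qquad
V_P\equiv\frac1{B_P}=\frac{\omega-\tilde h}{b'}\ \ \text{is $\omega$-regular}. \tag{12}
$$

Moreover $UV-a^2=V/A=\Delta/(eb)$. The eigenvalues of $\hat\gamma$ are therefore the roots in $\gamma$ of

$$
UV=a^2. \tag{13}
$$

The lowest-degree part of $V_P$ is $\gamma(\omega-a\chi)/c(\gamma,0)$. At lowest degree we also have

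$$
V-V_P=-\frac{V_P^2\,(A-A_P)}{a^2A_0^2},\qquad \frac{\rho}{a^2A_0^2}=\frac{c(\gamma,0)}{\gamma}.
$$

Inserting (8) gives

$$
V^{\rm sing}=-\frac{\gamma\,\Sigma(\gamma,\omega)}{c(\gamma,0)}+(\text{degree}\ge4). \tag{14}
$$

In the planar limit $V=V_P$, so $V^{\rm sing}$ vanishes identically.

*The small root.* Substitute $\gamma=a\xi$ in (13), which is allowed because $U$ and $V$ are $\gamma$-regular, and divide by $a^2$. Every term then has non-negative degree. Since $\gamma\chi\to1$ as $\gamma\to0$, the equation at degree zero is

$$
-\frac1c\left(\frac{\xi}{u}+U_1\right)=1,
$$

with all functions evaluated at the origin. This is linear in $\xi$, with slope $-1/(uc)\neq0$. The full equation therefore has a unique solution, found degree by degree. Its one-loop term is finite at $\omega=0$, which identifies $a\xi$ with $\gamma_-$.

The iteration divides only by this constant slope. Poles in $\omega$ can therefore enter only through $V^{\rm sing}$, which establishes (i). At the first singular degree we may set $U=-ac$, and the root shifts by $-uc^2V^{\rm sing}(0,\omega)$. With (11) and (14),

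$$
\gamma_-^{\rm sing}=\frac{N_fC_F}{3N_c^2}\;\underset{\gamma=0}{\rm Res}\;\Sigma(\gamma,\omega)+(\text{degree}\ge4). \tag{15}
$$

The impact factors and all higher-order corrections to the BFKL eigenvalue have dropped out.

## 3. Resummed results for the two-Pomeron term

Since $\epsilon_*=O(a)$, we can evaluate (15) in four dimensions. Two-gluon exchange between dipoles gives

$$
\langle\mathcal N(x,y),\mathcal N(x',y')\rangle=-\kappa T_0,\qquad
T_0=\ln^2\frac{|xx'|^2|yy'|^2}{|xy'|^2|yx'|^2},\qquad \kappa=\frac{\alpha_S^2C_F}{4N_c}.
$$

The projection in (9) is obtained by setting $|x'y'|=1$ and integrating with $\pi^{-1}\int d^2x\,d^2y\,|xy|^{2\gamma-4}$.

A small dipole at distance $s$ from either target charge has $T_0\to2|xy|^2/s^2$ after angular averaging. The leading pole of the denominator of (9) is therefore $-4\pi\kappa/\gamma^2$. The numerator is the Laplace transform in $Y$ of

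$$
\frac1{4\pi^3}\int\frac{d^2x\,d^2y\,d^2z\,d^2z'\;|xy|^{2\gamma}}{|xy|^2|yz|^2|zx|^2\,|x'z'|^2|z'y'|^2}
\Big\langle\mathcal N(x,z)\mathcal N(z,y),\,e^{YH_4}\mathcal N(x',z')\mathcal N(z',y')\Big\rangle. \tag{16}
$$

At each order in $Y$ the correlator is scale invariant and grows at most logarithmically. By colour neutrality, the exchange between two dipoles is power suppressed when either is small compared with its distance from both ends of the other. Power counting then leaves three logarithmic limits:

1. The point $y$ approaches $x$.
2. The triangle $xyz$ shrinks onto $z'$, the only charge shared by both target dipoles.
3. The triangle and $z'$ shrink together onto $x'$ or $y'$.

The highest pole comes from the nested region $|xy|\ll|xz|\ll s\ll1$, where $s$ is now the distance from $z'$ to the nearer of $x',y'$. There the probe becomes $\mathcal N^2(x,z)$ and the target becomes $\mathcal N^2(z',\infty)$. Define

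$$
J(Y)=\int\frac{d^2w}{|1-w|^4}\Big\langle\mathcal N^2(w,1),\,e^{YH_4}\mathcal N^2(0,\infty)\Big\rangle. \tag{17}
$$

This converges order by order, because the correlator vanishes like $|1-w|^4$ up to logarithms.

In (16), the $y$ integration gives $\pi|xz|^{2\gamma}/\gamma$. The $x,z$ integrations give $\pi J s^{2\gamma}/\gamma$, and the $z'$ integration gives $2\pi/\gamma$. The leading pole is thus $J/(2\gamma^3)$.

Hence $\Sigma$ has a simple pole at $\gamma=0$, as (12) and (14) independently require. Its residue is the Laplace transform of $-a^2J/(8\pi\kappa)$. Equation (15) becomes

$$
xP_-^{\rm sing}(x)=-\frac{N_fN_c}{6\pi^3}\,J(Y),\qquad Y=\ln(1/x). \tag{18}
$$

This is the complete degree-three series for any $N_c$.

**Large $N_c$.** The two dipoles now evolve independently. The correlator in (17) is $2\kappa^2T_Y(w)^2$, where $T_Y=e^{aYK}T_0$ and $\kappa=\alpha_S^2/8$.

We use Lipatov's eigenfunctions [17],

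$$
E_{n\nu}(x,y;z)=\eta^{\frac{1+n}2+i\nu}\,\bar\eta^{\frac{1-n}2+i\nu},\qquad \eta=\frac{x-y}{(x-z)(y-z)}.
$$

With respect to $d\mu=d^2x\,d^2y/|xy|^4$, a Möbius-invariant operator with eigenvalues $\tau_{n\nu}$ has the kernel

$$
\frac1{\pi^4}\sum_n\int d\nu\,\Big(\nu^2+\frac{n^2}4\Big)\tau_{n\nu}\int d^2z\,E_{n\nu}(x,y;z)\,E^*_{n\nu}(x',y';z).
$$

For $T_Y$ one has $\tau_{n\nu}=4\pi^2e^{aY\chi_{n\nu}}/\lambda_{n\nu}$ for even $n$, and zero for odd $n$ [17].

Insert this expansion for one of the two factors $T_Y$, and change variables to $x=w/z$, $y=1/z$. Then

$$
\int\frac{d^2w\,d^2z}{|1-w|^4}\,T_Y(w)E_{n\nu}(w,1;z)E^*_{n\nu}(0,\infty;z)
=\int d\mu\;T_Y(x/y)\,E_{n\nu}(x,y;1)=\tau_{n\nu},
$$

because $E_{n\nu}(0,\infty;1)=1$. Consequently

$$
\int\frac{d^2w}{|1-w|^4}\,T_Y^2=16\sum_{n\in2\mathbb Z}\int d\nu\,\frac{\nu^2+n^2/4}{\lambda_{n\nu}^2}\,e^{2aY\chi_{n\nu}}. \tag{19}
$$

Together with (18), this gives (3).

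The kernel is negative for all $x$. At large $Y$ it is dominated by $n=0$ and small $\nu$, where the weight is $256\nu^2$ and $\chi_{0\nu}\simeq4\ln2-14\zeta_3\nu^2$. Therefore

$$
xP_-^{\rm sing}\simeq-\frac{4N_fN_c\alpha_S^4}{3\pi^{5/2}}\,\frac{x^{-2\omega_L}}{(7\zeta_3\,aY)^{3/2}}. \tag{20}
$$

This corresponds to a square-root branch point at $\omega=2\omega_L$. Each logarithmic series of $\gamma_-$ is a rational function of the series of the matrix entries. At least one entry of (1) must therefore be singular at $2\omega_L$ by degree three.

**Finite $N_c$.** At order $W^4$, the operator $\mathcal N^2(x,y)$ is proportional to $(W_x-W_y)^{\otimes4}$ contracted with

$$
\sigma^{abcd}=\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}.
$$

Wick contraction gives

$$
J(0)=2\kappa^2\,\frac{N_c^2+1}{N_c^2-1}\,I_0,\qquad
I_0=\int\frac{d^2w\,T_0^2}{|1-w|^4}=2\pi\int_0^1ds\,\frac{(1+s)\ln^4s}{(1-s)^3}=48\pi\zeta_3. \tag{21}
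$$

For the higher orders write $H_4=(a/N_c)\sum_{i<j}C_{ij}K_{ij}$. Here $C_{ij}=-\mathbf T_i\cdot\mathbf T_j$, and $K_{ij}$ acts as $K$ on Reggeons $i$ and $j$. The spatial part of the probe is $v=\int d\mu\,(W_x-W_y)^{\otimes4}$, and that of the target is $v'=(W_0-W_\infty)^{\otimes4}$. We write $(v,v')=I_0$ for their contraction, with the volume of dilatations and rotations about the origin removed.

Let $d_1,d_2,d_3$ be the differences of $W$ along the sides of the triangle $xyz$, and put $G=\sum_id_i\otimes d_i$. Since $\sum_i d_i=0$,

$$
6\sum_id_i^{\otimes4}=G_{12}G_{34}+G_{13}G_{24}+G_{14}G_{23}.
$$

Symmetrizing (7) over the vertices of the triangle then gives

$$
K_{12}v=\frac1{18\pi}\int\frac{d^2x\,d^2y\,d^2z}{|xy|^2|yz|^2|zx|^2}\big(2G_{12}G_{34}-G_{13}G_{24}-G_{14}G_{23}\big).
$$

Thus $K_{12}v=K_{34}v$ and $(K_{12}+K_{13}+K_{14})v=0$. By permutation symmetry $(K_{ij}v,v')=0$, so the five-loop term vanishes for every $N_c$.

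The same identities fix $(K_{ij}v,K_{kl}v')$. It equals

$$
I_2=\int\frac{d^2w}{|1-w|^4}\,T^2,\qquad T=KT_0,
$$

when the two pairs coincide or are disjoint, and $-I_2/2$ otherwise.

On colour singlets $C_{12}=C_{34}$ and $C_{12}+C_{13}+C_{14}=N_c$. Let $N_A=N_c^2-1$. As an operator on two adjoint indices, $\sigma=N_A\Pi_1+2\Pi_{\rm sym}$, in terms of the singlet and symmetric projectors. We have ${\rm tr}\,\sigma^2=3N_A(N_A+2)$ and ${\rm tr}\,\Pi_{\rm sym}C_{12}^2=\frac34N_c^2N_A$. The normalized averages in the state $\sigma$ are therefore

$$
\overline{C_{12}^2}=\frac{N_c^2}3\,\frac{N_c^2+6}{N_c^2+1},\qquad
\overline{C_{12}C_{13}}=\frac{N_c^2}6-\frac12\,\overline{C_{12}^2}.
$$

It follows that

$$
\frac{J''(0)}{J(0)}=\frac{12a^2}{N_c^2}\Big(\overline{C_{12}^2}-\overline{C_{12}C_{13}}\Big)\frac{I_2}{I_0}
=2a^2\,\frac{2N_c^2+17}{N_c^2+1}\,\frac{I_2}{I_0}. \tag{22}
$$

It remains to find $I_2$. Let $L=-\ln|w|^2$, so that $T_0=L^2$. For $|w|<1$, expand the kernel (7) in angular modes in the regions $|z|<|w|$, $|w|<|z|<1$ and $|z|>1$. The result is

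$$
T=8\zeta_3-8\,{\rm Re\,Li}_3(w)-4L\,{\rm Re\,Li}_2(w)-L^3/6,
$$

extended by $T(1/w)=T(w)$. Set $\theta=w\partial_w$, $\ell=\ln(|w|^2/|1-w|^4)$ and $q=\theta\ell=(1+w)/(1-w)$. Then

$$
\theta\bar\theta T=\ell,\qquad \theta^2T=-Lq,\qquad I_2=\frac14\int\frac{d^2w}{|w|^2}\,|\theta q|^2\,T^2.
$$

With $\simeq$ denoting equality up to total derivatives,

$$
\begin{aligned}
|\theta q|^2T^2&\simeq2|q|^2\big(T\ell+|\theta T|^2\big),\\
|q|^2T\ell&\simeq-\tfrac12\bar q\,\ell^2\,\theta T\simeq\tfrac16\ell^4,\\
|q|^2|\theta T|^2&\simeq\tfrac13\ell^4+|q|^2L\ell\,\bar\theta T\simeq\tfrac13\ell^4-\tfrac13\bar qL\ell^3\simeq\tfrac14\ell^4 .
\end{aligned}
$$

Surface terms vanish at $w=1$. At a cutoff $|L|=\Lambda\to\infty$ they are polynomials in $\Lambda$ without constant term. Hence $I_2=\frac5{24}\int d^2w\,(\ell^4-L^4)/|w|^2$. This follows from the complex beta integral,

$$
\int\frac{d^2w}{|w|^2}\big(e^{s\ell}-e^{-s|L|}\big)=\frac{\pi\,\Gamma(s)^2\,\Gamma(1-2s)}{\Gamma(1-s)^2\,\Gamma(2s)}-\frac{2\pi}s=8\pi\zeta_3s^2+24\pi\zeta_5s^4+\dots,
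$$

which gives $I_2=120\pi\zeta_5$. Equations (18), (21) and (22) now yield (4).

## 4. Comparison with fixed-order results

No splitting function beyond one loop entered the derivation, so Refs. [7–9] provide independent tests. Let $a_s=\alpha_S/(4\pi)$ and $t=a/\omega$, and define

$$
\delta_q=\gamma_{SS}-r\gamma_{Sg},\qquad \delta_g=\gamma_{gS}-r\gamma_{gg}+r\delta_q .
$$

Equation (5) is equivalent to $\gamma_-=\delta_q-\gamma_{Sg}\delta_g/(\gamma_{gg}+r\gamma_{Sg}-\gamma_-)$. At degree two, result (i) therefore requires $\delta_q^{\rm sing}=(\gamma_{Sg}\delta_g/\gamma_L)^{\rm sing}$.

For $N_c=3$ the published degree-one terms [3,7,9] give

$$
\frac{\gamma_{Sg}}{\gamma_L}=\frac{N_f\,\omega}9\Big(1+\frac53t+\frac{14}9t^2+\frac{82}{81}t^3+\dots\Big),
$$

$$
\frac{\delta_g}{a_s}=\frac43\Big(\frac23+t+\frac43\zeta_3t^3\Big)+\frac{4N_f}{81}\Big[\frac23+\frac t3-\frac{t^2}6+\Big(\frac1{18}+\frac43\zeta_3\Big)t^3\Big]+\dots
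$$

Multiplying these series predicts

$$
\begin{aligned}
\delta_q^{\rm sing}={}&\frac{a_s^3}{\omega}\Big[\frac{4672}{81}N_f+\frac{2464}{2187}N_f^2\Big]\\
&+\frac{a_s^4}{\omega^2}\Big[\Big(\frac{138752}{243}+\frac{1024}3\zeta_3\Big)N_f+\Big(\frac{60416}{6561}+\frac{1024}{81}\zeta_3\Big)N_f^2\Big]+\dots
\end{aligned}
$$

All six coefficients agree with the three-loop $1/x$ terms [7] and the four-loop $\ln x/x$ terms [8,9] of the quark splitting functions.

The sign and normalization of the two-Pomeron term can be tested by keeping the gauge group general. In the nested region of (16), each vertex produces an adjoint dipole $\mathcal N_{\rm adj}$, from which the linear term in (7) subtracts two fundamental dipoles. Thus $\mathcal N^2$ in (17) is replaced by $2(\mathcal N-r\mathcal N_{\rm adj})$. The two expressions coincide at order $W^4$ for $SU(N_c)$.

The quartic colour tensor is now $D=d_F-d_A/(2C_A)$, where $d_F$ and $d_A$ are the symmetrized traces of four generators. The correlator at $Y=0$ is $\alpha_S^4T_0^2D^{abcd}D^{abcd}/(6N_c^2)$, with $N_c$ the dimension of the quark representation. Equation (18) gives

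$$
\gamma_-^{\rm sing}=-2048\,\zeta_2\zeta_3\,N_f\,\frac{D^{abcd}D^{abcd}}{N_c}\,\frac{a_s^4}{\omega}+O(a_s^5). \tag{23}
$$

The term linear in $N_f$ and proportional to $d_F^{abcd}d_F^{abcd}$ can come only from $\gamma_{SS}$. The exact four-loop pure-singlet result [8] contains precisely $-2048\,\zeta_2\zeta_3N_f\,d_F^{abcd}d_F^{abcd}/(N_c\,x)$. The other colour structures of this simple pole also involve the four-loop gluon entries at degree two, and we have not compared them.

## 5. Conclusions

Collinear and high-energy factorization together imply that one-Pomeron exchange generates no small-$x$ poles in $\gamma_-$, however many corrections to the kernel and impact factors are included. The colour-charge relation used in Ref. [1] is thus the first term of a relation that holds to all logarithmic orders in planar QCD.

At finite $N_c$ the regularity of $\gamma_-$ fails at four loops. The first singular series is the collinear residue of the Pomeron loop, and is given by (3), (4) and (18). At large $N_c$ it is negative and grows like $x^{-2\omega_L}$. Two-Pomeron screening is therefore present in the linear, leading-twist evolution of $F_2$. For $N_c=3$ the four-loop term is multiplied by approximately $1+7.5\,(aY)^2+\dots$, so the higher orders matter in the HERA range.

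These results determine one eigenvalue of the evolution matrix, and hence one entry in terms of the other three. A full N$^3$L($x$) prediction for $F_2$ also requires those entries and the coefficient functions. As with $\omega_L$ itself, terms of higher degree will modify the exponent in (20).
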